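# Boundary Conditions for Phase Equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Boundary conditions for the nonlinear phase equation of periodic patterns are derived, with error estimates to all orders, for parabolic systems in large one and two dimensional containers. If rolls and wall layers are spectrally stable, rolls that cross a wall obey a nonlinear oblique derivative condition, and rolls parallel to it obey a Dirichlet condition. In the latter case the estimate can be made uniform in time. For the Swift–Hohenberg equation near onset, the phase equation with a periodic boundary flux is derived without any spectral assumption.

## I. Introduction

A periodic pattern distorted over many wavelengths is described by one field, its phase. Pomeau and Manneville found the linear phase equation [1], and Cross and Newell the nonlinear one [2]. Sasa recovered the latter by renormalizing secular terms and gave a general formula for its diffusion matrix [3]. These derivations are formal. Error estimates came later, for systems on the whole line [4,5].

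Real patterns have walls, and the phase equation determines nothing until its boundary conditions are known. It has long been understood that a wall narrows the band of wavenumbers [6,7], slowly removes or adds rolls [8], and orients them [9]. Those studies rely on formal expansions and steady state arguments.

Morrissey and Scheel organized the steady problem in one dimension [10]. They showed that wall layers impose a relation between wavenumber and phase, and proposed it as the boundary condition. Scheel and Weinburd computed this relation for a jump in the control parameter [11]. Its consequences have been analyzed with the phase equation as the starting point [12,13]. As pointed out in October 2026 by Daniels, Eskin, Fahrendholz and Scheel [12], a derivation of the phase equation in the presence of boundary conditions has been missing.

This paper supplies such a derivation in two regimes. Theorem 1 treats patterns of arbitrary amplitude, with order one variation of the wavevector, between curved walls. It proves the equation of [3], without the parity assumption made there, and completes it with boundary conditions. Theorem 2 treats the Swift–Hohenberg (SH) equation near onset, where rolls can pass through the wall. It proves, on an interval, the boundary law posited in [12].

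Section II gives the model and Theorem 1. Secular terms at a wall are found in Sec. III and removed to all orders in Sec. IV. The error is estimated in Sec. V by a scaling argument, with one calculation deferred to Appendix A. Section VI proves Theorem 2, and Sec. VII is a discussion. Appendix B verifies the assumptions for several SH walls.

## II. model

Let $\Omega\subset\mathbb R^d$, $d=1,2$, be smooth, bounded and connected. Put $X=\epsilon x$ and $T=\epsilon^2t$. For $w\in\mathbb R^m$ we consider
$$\partial_tw=F[w]=\mathcal A(\nabla)w+P(w,\dots,\nabla^{2M-1}w)\ \text{ in }\Omega/\epsilon,\qquad \mathcal Bw=\beta\ \text{ on the walls}.\tag{1}$$
Here $P$ is smooth, and $\mathcal A$ is homogeneous of order $2M$ with constant coefficients. The operator $\mathcal B$ is a normal system of linear boundary operators of order less than $2M$. Its coefficients and $\beta$ are smooth in $X$. We assume that the problem is parabolic and satisfies the complementing condition. The local $L^p$ estimates of [14] then hold uniformly in $\epsilon$.

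First, we assume a smooth family of steady rolls $f(\theta,k)$, $2\pi$ periodic in $\theta=k\cdot x+\phi$, for $k$ in an open set $\mathcal K\subset\mathbb R^d\setminus\{0\}$. Let $L$ be the linearization at a roll, and let $(\cdot,\cdot)$ be the inner product averaged over $\theta$.

**(H1)** For $\operatorname{Re}\lambda\ge0$, the only nonzero bounded solutions of $Lv=\lambda v$ are multiples of $f_\theta$, with $\lambda=0$. There is a periodic adjoint null vector $\Phi^\dagger$ with $(\Phi^\dagger,f_\theta)=1$. The matrix $D(k)$ of Eq. (6) is positive definite.

Second, we freeze the wall at a point $Y\in\partial\Omega$. Its inner normal and tangent are $n,\tau$, with coordinates $z,y$. A *wall layer* is a steady solution $W=f+V_0$ on $z>0$ for which $V_0$ decays. By "decays" we mean that all derivatives, including those in parameters, are $O(e^{-\sigma z})$. The rate $\sigma>0$ may decrease from line to line. We allow two kinds of smooth families.

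- *Oblique* ($d=2$): $k=q\tau+g(q,Y)n$ with $q\ne0$, and $W=W(z,\theta)$ with $\phi$ arbitrary.
- *Parallel*: $k=\kappa n$ and $W=f(\kappa z+\phi(\kappa,Y),k)+V_0(z)$.

The function $\phi(\kappa,Y)$ is the strain–displacement relation of [10]. Let $\mathcal L$ be the linearization at $W$.

**(H2)** For $\operatorname{Re}\lambda\ge0$, the problem $\mathcal Lv=\lambda v$, $\mathcal Bv=0$ has no nonzero bounded solution on the half space, except multiples of $W_\theta$ at $\lambda=0$ in the oblique case. In that case there is also no solution $v(z,\theta)$ at $\lambda=0$ that grows linearly in $z$.

The phase problem is
$$\Theta_T=D(\nabla\Theta):\nabla^2\Theta,\qquad 
\begin{cases}\partial_n\Theta=g(\partial_\tau\Theta,Y)&\text{on oblique walls},\\ \Theta=\text{const}&\text{on parallel walls}.\end{cases}\tag{2}$$
A smooth, possibly multivalued solution is *admissible* if $\nabla\Theta$ stays in a compact subset of $\mathcal K$ and the wall parameters stay in compact subsets of the families.

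In two dimensions, the Poincaré–Hopf theorem then forces $\Omega$ to be an annulus of arbitrary shape. Both walls are of the same kind, because $\Theta$ winds along an oblique wall but not along a parallel one. We restrict $\epsilon$ so that the period of $\Theta/\epsilon$, or its wall values, lie in $2\pi\mathbb Z$. This means that the number of rolls is an integer. Let $\chi(X)$ be a cutoff equal to one near $\partial\Omega$.

**Theorem 1.** *Assume (H1) and (H2). Let $\Theta$ be admissible on $[0,T_0]$, and let $N\ge3$. For small $\epsilon$ there is a function*
$$w_N=f(\Theta/\epsilon+\Theta_1,\nabla\Theta)+\chi V_0+O(\epsilon),\tag{3}$$
*constructed in Sec. IV, with the following property. Every solution of (1) with $\|w(0)-w_N(0)\|_{C^{2M}}\le\epsilon^{N+2}$ exists up to $t=T_0/\epsilon^2$ and satisfies*
$$\sup_{0\le t\le T_0/\epsilon^2}\|w-w_N\|_{C^{2M-1}}\le C\epsilon^N.\tag{4}$$
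*On a parallel wall, $\Theta_1=\phi(\partial_n\Theta,Y)$. If the walls are parallel and all derivatives of $\Theta$ are bounded, one may take $T_0=\infty$.*

Our concrete example is the SH equation $\partial_tw=Rw-(1+\Delta)^2w-w^3$.

## III. naive perturbation

We recall the bulk calculation of [3]. Define commutators $L^{(1)}_i=[L,x_i]$ and $L^{(2)}_{ij}=[L^{(1)}_i,x_j]$. Differentiation of $F[f]=0$ in $k$ gives
$$L^{(1)}_if_\theta=-L\,\partial_{k_i}f.\tag{5}$$
Put
$$S_{ij}=\tfrac12L^{(2)}_{ij}f_\theta+L^{(1)}_i\partial_{k_j}f,\qquad D_{ij}=\tfrac12(\Phi^\dagger,S_{ij}+S_{ji}).\tag{6}$$
Then for every $\xi$ the equation $v_t=Lv$ has a secular solution
$$\big[\tfrac12(\xi\cdot x)^2+t\,\xi\cdot D\xi\big]f_\theta+(\xi\cdot x)\,\xi\cdot\partial_kf+\text{periodic}.\tag{7}$$
Likewise, the eigenvalue of $e^{-\nu z}Le^{\nu z}$ near zero is $D_{nn}\nu^2+O(\nu^3)$.

At a wall we must solve
$$\mathcal Lv=h,\qquad\mathcal Bv=h',\tag{8}$$
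with $h$ decaying. The domain, called the *cell*, is the half cylinder of $(z,\theta)$ in the oblique case and the half line in the parallel case.

**Lemma 1.**

*(a) Every solution of (8) of polynomial growth has the form*
$$v=a_0f_\theta+a_1(zf_\theta+n\cdot\partial_kf)+\text{decaying}.\tag{9}$$

*(b) There is exactly one such solution with $a_0=0$ in the oblique case, and exactly one with $a_1=0$ in the parallel case.*

*(c) In the oblique case there are $\Phi^\dagger_W=\Phi^\dagger+\text{decaying}$ and $\Upsilon(\theta)$ such that, for all $v$ of bounded support on the cell,*
$$\int\Phi_W^\dagger\cdot\mathcal Lv+\int_{z=0}\Upsilon\cdot\mathcal Bv=0.$$

*All these objects depend smoothly on parameters.*

*Proof.* We use the standard theory of elliptic problems on half cylinders [15], or Floquet theory on the half line. On the Sobolev space with growth $e^{\sigma z}$, the problem is Fredholm if the limit operator has no spatial exponent with real part $\sigma$. When the weight crosses an exponent, the index changes by its multiplicity, and solutions acquire the corresponding exponential polynomials.

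By (H1), the only imaginary exponent of $L$ is $\nu=0$. It is double because $D_{nn}>0$. This gives (a).

For $\lambda>0$, the operator $L-\lambda$ has no imaginary exponent. Hence $(\mathcal L-\lambda,\mathcal B)$ has index zero without weight, since it is invertible for large $\lambda$. For small $\lambda>0$ the double exponent splits into $\pm\sqrt{\lambda/D_{nn}}+O(\lambda)$. The index with a small growing weight is therefore one, and this persists at $\lambda=0$.

By (a) and (H2), the kernel has dimension at most one. So the dimension is one and the operator is onto. In the oblique case the kernel is spanned by $W_\theta$, which has $a_0=1$. In the parallel case its generator has $a_1\ne0$ by (H2). This proves (b).

For (c), integration by parts shows that the functional $v\mapsto\int\Phi^\dagger\cdot\mathcal Lv$ extends to the growing space. To evaluate it on $W_\theta$, insert a cutoff at $z\sim\ell$ and let $\ell\to\infty$. The value is a multiple of $(\Phi^\dagger,n\cdot L^{(1)}f_\theta)$, which is zero by (5). By the closed range theorem, the functional is the image under $(\mathcal L,\mathcal B)^*$ of a unique exponentially localized pair. This pair is smooth by elliptic regularity. Subtracting it gives (c).

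Smooth dependence follows from uniqueness, after rescaling $y$ or $z$ to fix the period. ∎

Thus a wall forces one secular term. It is a shift of the normal wavenumber at an oblique wall and a shift of the phase at a parallel wall.

## IV. renormalization

We absorb these terms into the phase. Let $\Theta_\epsilon=\Theta+\sum_{j\ge1}\epsilon^j\Theta_j$ and $\theta=\Theta_\epsilon/\epsilon$. Now $z$ is the distance to the wall and $Y$ is the nearest point of $\partial\Omega$ to $X$. We seek
$$w=U+\chi\sum_{j\ge0}\epsilon^jV_j,\qquad U=f(\theta,\nabla\Theta_\epsilon)+\sum_{j\ge1}\epsilon^jU_j(\theta,X,T).\tag{10}$$
The $V_j$ are decaying functions on the cell, depending also on $(Y,T)$.

In the bulk, $\theta$ is treated as an independent variable:
$$\nabla\to\nabla\Theta_\epsilon\,\partial_\theta+\epsilon\nabla_X,\qquad\partial_t\to\epsilon\,\partial_T\Theta_\epsilon\,\partial_\theta+\epsilon^2\partial_T.$$
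Order one vanishes identically. Order $\epsilon$ reads
$$\Theta_Tf_\theta-\Theta_{X_iX_l}S_{il}-LU_1=0.\tag{11}$$
Its solvability condition is the equation in (2).

At order $\epsilon^{j+1}$, $LU_{j+1}$ equals the variation of the left side of (11) under $\Theta\to\Theta+s\Theta_j$, plus terms determined by $\Theta_0=\Theta,\dots,\Theta_{j-1}$ and $U_1,\dots,U_j$. Since that left side vanishes at $s=0$, the variation commutes with the pairing with $\Phi^\dagger$. The solvability condition is therefore
$$\partial_T\Theta_j-D:\nabla^2\Theta_j-(\nabla\Theta_j\cdot\partial_kD):\nabla^2\Theta=\text{known}.\tag{12}$$
We fix $U_{j+1}$ by $(\Phi^\dagger,U_{j+1})=0$.

Near a wall, we subtract the residual of $U$ from that of (10) and expand slow functions in powers of $\epsilon z$. Every remaining term contains some $V_j$, so it decays.

At an oblique wall, order one is the equation for $W$, which holds by (2). At order $\epsilon^j$ the new unknowns are $V_j$ and the wall value $k_j$ of $\nabla\Theta_j$. They enter through $(\mathcal L,\mathcal B)$ applied to
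$$V_j+(k_j\cdot x)W_\theta+k_j\cdot\partial_kf.$$
The $q$ derivative of the wall layer is the null solution
$$(y+g_qz)W_\theta+(\tau+g_qn)\cdot\partial_kf+\partial_qV_0.\tag{13}$$
After subtracting $\partial_\tau\Theta_j$ times (13), the unknown has the form (9) with $a_0=0$. Lemma 1(b) determines $V_j$ and prescribes
$$a_1=\partial_n\Theta_j-g_q\partial_\tau\Theta_j.$$

At a parallel wall we also expand $\theta$, modulo $2\pi$:
$$\theta=\kappa z+\Theta_1|_{\rm wall}+\epsilon\big(\Theta_2|_{\rm wall}+\cdots\big)+\cdots,\qquad\kappa=\partial_n\Theta.$$
Order one holds if $\Theta_1=\phi(\kappa,Y)$. At order $\epsilon^j$ the new unknowns enter as $V_j+\Theta_{j+1}f_\theta$. Lemma 1(b) determines $V_j$ and prescribes $\Theta_{j+1}=a_0$ on the wall.

Each $\Theta_j$ thus solves (12) with an oblique derivative or Dirichlet condition whose data are already known. We choose initial values compatible to all orders by Borel's lemma, and obtain smooth solutions. For parallel walls and $T_0=\infty$, the maximum principle and Schauder estimates bound all their derivatives, since (12) has no term of order zero.

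Finally we truncate (10) at a high order and add a correction of size $O(\epsilon^{N+2})$ to satisfy the boundary condition exactly. This defines $w_N$, with
$$\partial_tw_N-F[w_N]=O(\epsilon^{N+2}),\qquad\mathcal Bw_N=\beta.\tag{14}$$

## V. renormalization group

The difficulty is to show that errors do not grow before $t\sim\epsilon^{-2}$. We rescale a hypothetical bad solution at the length where it is worst, and classify the possible limits. This method is due to Avellaneda and Lin [16] and Simon [17].

Let $\mathcal P=\partial_t-F'[w_N]$. Outside the given time interval we freeze $w_N$ at its end value. There we add to $\mathcal P$ the drift $\epsilon\Theta_T|k|^{-2}k\cdot\nabla$, also frozen. It replaces the lost term $\epsilon\Theta_T\partial_\theta$, so the bulk expansion of $\mathcal P$ through order $\epsilon$ is unchanged.

Put $\Phi_\epsilon=\partial_\theta U$, adding $\chi\partial_\theta V_0$ in the oblique case. Differentiating the equations of Sec. IV in $\theta$ gives
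$$\begin{aligned}&\mathcal P\Phi_\epsilon=O(\epsilon^2+\epsilon e^{-\sigma z}),\quad\mathcal B\Phi_\epsilon=O(\epsilon)&&\text{(oblique)},\\&\mathcal P\Phi_\epsilon=O(\epsilon^2+e^{-\sigma z})&&\text{(parallel)}.\end{aligned}\tag{15}$$

Let $Q_r(p)$ be the part of the domain with $|x-x_p|<r$ and $|t-t_p|<r^2$. Fix $r_0$ so large that $\sup|\Phi_\epsilon|$ is bounded below on every $Q_{r_0}$. Define
$$\operatorname{osc}(v;Q)=\inf_c\sup_Q|v-c\Phi_\epsilon|.$$
For an exact roll or wall layer, we replace $\Phi_\epsilon$ by its limit $\Phi_*$, which is $f_\theta$ or $W_\theta$.

**Lemma 2.** *Let $v$ solve $v_t+\mu v=\mathcal Lv$, $\mathcal Bv=0$ for all $t\in\mathbb R$, at a wall layer or, with $L$ in place of $\mathcal L$, at a roll. Suppose that either $\mu\ge0$ and $v$ is bounded, or $\mu=0$ and $\operatorname{osc}(v;Q_r(p))\le Cr^{1/2}$ for all $p$ and $r\ge r_0$. Then $v=c\Phi_*$. Moreover, $c=0$ if $\mu>0$ or the wall is parallel.*

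*Proof.* Suppose that $v$ is bounded, and let $\omega$ be in the support of its Fourier transform in $t$. Following Beurling, we convolve in time and normalize. This gives solutions $v_j$ with $\sup|v_j|=1$ and frequencies within $1/j$ of $\omega$. Bernstein's inequality gives $|(\partial_t-i\omega)v_j|\le1/j$.

Translate to points where $|v_j|\ge1/2$ and take a local limit. We obtain a bounded eigenfunction with eigenvalue $\mu+i\omega$. It belongs to a wall layer, or to a roll if the points leave the wall. By (H1) and (H2), $\mu=\omega=0$. So $v$ is stationary, and the same assumptions give the claim.

In the second case, let $e$ be a space-time translation that preserves the background. The difference $v(\cdot+e)-v$ is bounded, so it equals $c_e\Phi_*$. Iterating $j$ times gives $jc_e=O(j^{1/2})$, whence $c_e=0$. For a roll, $v$ is now periodic and thus bounded. For a wall layer, $v$ is a function on the cell of size $O(1+z^{1/2})$, and it is bounded by Lemma 1(a). The first case applies. ∎

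Fix $\mu_1$, independent of $\epsilon$, so large that $\mathcal P+\mu_1$ is invertible on bounded functions vanishing for $t\le0$, with $\mathcal Bv=0$. This is possible by [14]. We write $\|\cdot\|$ for the supremum in space and time, and put
$$\mathcal N(v)=\mu^{1/4}\|v\|+\Big\|\frac{v}{(r_0+z)^{1/2}}\Big\|+\sup_{p,\ r\ge r_0}\frac{\operatorname{osc}(v;Q_r(p))}{r^{1/2}}.$$
The middle term is included only for parallel walls.

**Proposition 3.** *There are $\Lambda$ and $C$ such that, for small $\epsilon$ and $\Lambda\epsilon^2\le\mu\le\mu_1$, every bounded $v$ with $\mathcal Bv=0$ satisfies*
$$\mathcal N(v)\le C\mu^{-3/4}\|(\mathcal P+\mu)v\|.\tag{16}$$

*Proof.* Otherwise there is a sequence, whose index we suppress, with
$$\epsilon\to0,\qquad\epsilon^2/\mu\to0,\qquad\mathcal N(v)=1,\qquad\mu^{-3/4}\|(\mathcal P+\mu)v\|\to0.$$
We pass to subsequences freely.

*Choice of scale.* One of the terms of $\mathcal N$ exceeds $1/4$ at some point $p$ and scale $r$. We take $r=\max(r_0,\mu^{-1/2})$ for the first term and $r=r_0+z_p$ for the second. Since $\|v\|\le\mu^{-1/4}$, we always have $r\le C\mu^{-1/2}$. Hence $\epsilon r\to0$ and $\mu r^2\to\bar\mu<\infty$.

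Call the sequence *anchored* if $\bar\mu>0$, or if the walls are parallel and $z_p/r$ is bounded. In that case put $c=0$. Otherwise the third term is the one selected, and we let $c$ be the optimal constant on $Q_r(p)$. Set
$$\tilde v=r^{-1/2}(v-c\Phi_\epsilon).$$
If the sequence is anchored, $\sup_{Q_r(p)}|\tilde v|$ is bounded below. If not, $\operatorname{osc}(\tilde v;Q_r(p))\ge1/4$.

The bound $\mathcal N=1$ gives $|\tilde v|\le CK^{1/2}$ on $Q_{Kr}(p)$ for $K\ge1$. It also gives $|c|\le C\mu^{-1/4}$, and $|c|\le Cz_p^{1/2}$ for parallel walls. Together with (15), these bounds imply on each $Q_{Kr}(p)$ that
$$(\mathcal P+\mu)\tilde v=o(r^{-2})+o(r^{-1})e^{-\sigma z},\qquad\mathcal B\tilde v=o(r^{-1}).\tag{17}$$
Indeed, when $c\ne0$ we have $r^{3/2}|c|\mu\le C(\mu r^2)^{3/4}\to0$ and $r^{1/2}|c|\epsilon\to0$. A parallel wall is then at a distance much larger than $r$, and its contribution is exponentially small.

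*Bounded scale.* If $r$ is bounded, local estimates give a limit of $\tilde v$ to which Lemma 2 applies. The limit is zero in the anchored case and a multiple of $\Phi_*$ otherwise. Both contradict the lower bounds.

*Unbounded scale.* Let $r\to\infty$, and let $\psi(p')$ be the optimal constant for $\tilde v$ on $Q_{r_0}(p')$. Then $\tilde v-\psi(p')\Phi_\epsilon=O(r^{-1/2})$ on that cylinder. Also, the values of $\psi$ at two points of a cylinder of radius $r'\ge r_0$ differ by at most $C(r'/r)^{1/2}$.

In the variables $(x-x_p)/r$ and $(t-t_p)/r^2$, the functions $\psi$ therefore converge locally uniformly. The limit $\Psi$ is defined on a space or half space for all times, and it grows at most like the square root of the parabolic distance. It vanishes on a parallel wall, by the middle term of $\mathcal N$. Appendix A shows that
$$\Psi_T+\bar\mu\Psi=D:\nabla^2\Psi,\qquad\Psi_z=g_q\Psi_y\ \text{ on an oblique wall}.\tag{18}$$
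The coefficients are constant. The boundary condition holds classically after mollification in $(y,T)$.

On the whole space, the Fourier transform of $\Psi$ is supported at the origin. So $\Psi$ is constant, and it is zero if $\bar\mu>0$. At a parallel wall we transform $D$ to the identity and reflect oddly, which gives $\Psi=0$. At an oblique wall the same reflection applies to $\Psi_z-g_q\Psi_y$, after mollification. Then $\Psi$ is invariant along $n-g_q\tau$, so it extends to a solution on the whole space.

Thus $\Psi$ is constant, and it is zero in the anchored case. This again contradicts the lower bounds. ∎

*Proof of Theorem 1.* By (16), $\|v\|\le C\mu^{-1}\|(\mathcal P+\mu)v\|$. Invertibility therefore continues from $\mu_1$ down to $\mu=\Lambda\epsilon^2$. Multiply by $e^{-\Lambda\epsilon^2t}$ and use the local estimates. For zero initial data and $t_1\le T_0/\epsilon^2$ we obtain
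$$\sup_{t\le t_1}\|v\|_{C^{2M-1}}\le C\epsilon^{-2}\sup_{t\le t_1}\|\mathcal Pv\|_{L^\infty}.\tag{19}$$

Apply this to $v=w-w_N-(w-w_N)|_{t=0}$. By (14), as long as $v$ is small,
$$|\mathcal Pv|\le C\big(\epsilon^{N+2}+\|v\|_{C^{2M-1}}^2\big).$$
Since $N\ge3$, a continuity argument gives (4), and the solution can be continued.

For parallel walls and $T_0=\infty$, it suffices to prove $\|v\|\le C\epsilon^{-2}\|(\mathcal P+\mu)v\|$ also for $0\le\mu\le\Lambda\epsilon^2$, with $v=0$ for $t\le0$. Continuation to $\mu=0$ then gives (19) for all $t_1$.

Suppose that $\|v\|=1$ and $\epsilon^{-2}\|(\mathcal P+\mu)v\|\to0$. Estimate (16), used with $\Lambda\epsilon^2$, gives $\mathcal N(v)\le C\epsilon^{1/2}$. We rescale with $r=1/\epsilon$ and shift time to where $|v|\ge1/2$. As above we get a continuous, bounded, nonzero $\Psi$ on $\bar\Omega\times\mathbb R$. It vanishes on $\partial\Omega$, and before the initial time if that time stays finite.

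By Appendix A, after that time $\Psi$ solves a uniformly parabolic equation with bounded coefficients whose only term of order zero is the damping $\bar\mu\Psi$. The maximum principle reduces $\sup|\Psi|$ by a fixed factor in each unit of time. Hence $\Psi=0$, a contradiction. ∎

## VI. creation of rolls at a wall

Theorem 1 does not let parallel rolls pass through the wall. We now describe that process for the one dimensional SH equation with $R=\eta^2\rho$, on the length $\eta^{-2}\in2\pi\mathbb Z$. We consider the two kinds of wall in [12].

- **(Q)** $x\in\mathbb R$, with $\rho=1$ on $(0,\eta^{-2})$ and $\rho=-1$ outside.
- **(F)** $x\in(0,\eta^{-2})$ and $\rho=1$, with free ends $w+w_{xx}=w_x+w_{xxx}=0$.

Put $s=\eta x$, $X=\eta^2x$ and $T=\eta^4t$. Define
$$a=Ae^{ix}=\frac{w-iw_x}{\eta},\qquad u=\frac{w+w_{xx}}{\eta^2},\qquad G=-\tfrac12\rho(\operatorname{Re}a)^2+\tfrac14(\operatorname{Re}a)^4.$$
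Then $A_s=-iue^{-ix}$ exactly. With $\omega=w_T/\eta$, the energy satisfies
$$\mathcal E=\frac1{6\eta}+\int\big(\tfrac12u^2+G\big)ds,\qquad\frac{d\mathcal E}{dT}=-\eta\int\omega^2dX.\tag{20}$$

Let $b_\infty^2=4/3$ and $p_{\rm in}(b)=\sqrt{3/32}\,(b_\infty^2-b^2)$. Let $p_{\rm out}=(b^2/4+3b^4/32)^{1/2}$ for (Q) and $p_{\rm out}=0$ for (F). The function
$$J(b)=2\int_0^bp_{\rm out}+2\int_b^{b_\infty}p_{\rm in}$$
has a unique, nondegenerate minimum at $b_0$. Here $b_0^2=1/3$ for (Q) and $b_0^2=4/3$ for (F).

**Theorem 2.** *Suppose that the initial data in $H^2$ satisfy $|A|\le3/2$ and $\mathcal E\le2J(b_0)+C\eta$, and that $\arg A\to\varphi_0$ uniformly on $0\le X\le1$. Then, as $\eta\to0$, $\arg A$ converges uniformly on every $[0,1]\times[0,T_0]$ to the solution of*
$$\varphi_T=4\varphi_{XX},\qquad\varphi(0)=\varphi_0,$$
*with the following condition at $X=0$ and $X=1$:*
$$\varphi_X=\tfrac1{16}\cos2\varphi\ \ \text{for (Q)},\qquad\varphi_X=\tfrac1{24}\cos2\varphi-\tfrac1{48}\cos4\varphi\ \ \text{for (F)}.\tag{21}$$
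*Also $|A|\to b_\infty$ locally uniformly in $0<X<1$. Every smooth $\varphi_0$ is realized by such data.*

*Proof. Energy bound.* For (F), extend $A$ as a constant, and $u$ and $G$ by zero. Let $B$ and $m$ be the means of $A$ and $u^2$ over $[x,x+\pi]$, and let $b=|B|$. Since $u$ is real, Bessel's inequality gives $|B_s|^2\le m/2$. Also $|A-B(x)|\le C\eta\sqrt m$ on the window.

Assume for now that $|A|\le2$. Write $p$ for $p_{\rm in}(b)$ or $p_{\rm out}(b)$ according to position, and let $S=\int(m/2+p^2)\,ds$. Averaging $G$ over windows gives
$$\mathcal E=S+O\Big(\eta+\eta S+\eta\int_0^{1/\eta}\sqrt m\,ds\Big).\tag{22}$$

Choose $s_*$ in the middle third of $(0,1/\eta)$ with $p(s_*)^2\le3\eta S$. Put $\varrho=m/2+p^2\mp2pb_s$, with the upper sign for $s<s_*$. Completing the square gives
$$\varrho=(m/2-|B_s|^2)+(|B_s|^2-b_s^2)+(b_s\mp p)^2.$$
All three terms are nonnegative. With $\mathcal R=\int\varrho\,ds$, integration gives
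$$S=\mathcal R+J(b(0))+J(b(1/\eta))+O(\eta S).\tag{23}$$

Inside the interval we have $m\le C(\varrho+p^2)$. The equation $b_s=\pm p+O(\sqrt\varrho)$ gives
$$\pm|b-b_\infty|_s=-|p|+O(\sqrt\varrho),$$
and so $\int_0^{1/\eta}|p|\,ds\le C+C\sqrt{\mathcal R/\eta}$. The last term in (22) is thus $O(\eta+\sqrt{\eta\mathcal R})$. Combining (20), (22) and (23), we find that $S$ is bounded and
$$\mathcal R+|b(0)-b_0|^2+|b(1/\eta)-b_0|^2\le C\eta,\qquad\iint\omega^2\,dX\,dT\le C.\tag{24}$$

The equation for $b$ contracts toward $b_\infty$ as we move inward from either wall. For (Q) it contracts toward zero as we move outward. By (24), therefore, $b\le b_\infty+C\sqrt\eta$ everywhere and $b\ge b_0-C\sqrt\eta$ inside. Moreover $b\to b_\infty$ on compact subsets of $0<X<1$. Since $|A-B|\le C\sqrt\eta$, the assumption $|A|\le2$ is preserved for all time.

*Compactness.* The second term of $\varrho$ bounds $\partial_X\arg B$ in $L^2(0,1)$, uniformly in $T$. Integration by parts gives
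$$B=\frac2{\pi\eta}\int_x^{x+\pi}we^{-iy}dy-\frac i{\pi\eta}\big[we^{-iy}\big]_x^{x+\pi}.$$
Hence $B_T$ is bounded in space-time $L^2$ on $0<X<1-\pi\eta^2$, and $B_T-2\omega e^{-ix}\rightharpoonup0$ there. These bounds make $\arg B$ equicontinuous. Along a subsequence, $\arg B$ and $\arg A$ converge uniformly to some $\varphi$.

On compact subsets of $0<X<1$ we have $\int m\,ds\le C\eta$, so $A_X$ is bounded in $L^2$ there.

*The limit.* We use the spatial Hamiltonian, as in the steady theory [6,11]:
$$H=\eta^{-2}(w_xu_x+uw)-\tfrac12u^2+G=-\eta\,\partial_X(u\operatorname{Im}a)-2\operatorname{Im}(\bar AA_X)-\tfrac32u^2+G.$$
The second form shows that $H\to-\frac83\varphi_X-\frac16$ as distributions. Away from the jumps of $\rho$, the SH equation gives $H_X=\omega\operatorname{Im}(Ae^{ix})$. This converges weakly to $-\frac23\varphi_T$. Hence $\varphi_T=4\varphi_{XX}$.

For (F), the wall value is $H=G$, which tends to $-\frac23\cos^2\varphi+\frac49\cos^4\varphi$.

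For (Q), $H$ vanishes at infinity and $\int_{\rm outside}|A|^2dX\le C\eta$. Its outer wall value is therefore $O(\sqrt\eta)$ in $L^2_T$. The jump of $G$ adds $-(\operatorname{Re}A)^2$, which tends to $-\frac13\cos^2\varphi$.

In both cases $H$ is bounded in $L^2_TH^1_X$, so its traces pass to the limit. This gives (21). The limit problem has a unique solution, by the trace inequality and Gronwall's lemma. Thus the whole family converges.

*Initial data.* Take $w=\eta\,\hat b(s)\cos(x+\varphi_0(X))$. Here $\hat b_s=\pm p(\hat b)$, with value $b_0$ at the walls, patched in the middle with an exponentially small error. This profile is $C^1$ because $p_{\rm in}(b_0)=p_{\rm out}(b_0)$. The envelope and its $s$ derivative have bounded variation. The oscillatory terms therefore contribute $O(\eta)$, and $\mathcal E=2J(b_0)+O(\eta)$. ∎

## VII. discussion

The phase obeys the nonlinear equation of [2,3] up to the walls, and the wall layer decides its boundary condition. Crossing rolls fix the normal wavenumber. Parallel rolls fix the phase. Near onset the allowed band is so narrow that phase and slope are coupled as in (21). The coefficient $1/16$ agrees with the steady relation of [11], and Theorem 2 shows that the same relation governs the evolution.

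The two theorems have different limitations. Theorem 1 needs no energy, symmetry or smallness of the pattern. It does need spectral stability and prepared initial data. Theorem 2 allows all data within an energy bound, but it gives no rate.

We have not treated defects, mean flow, or points where a wall changes from oblique to parallel. Nor have we treated the loss of a macroscopic number of rolls at fixed amplitude. The homogenization result of [13] suggests a dry friction law for that case.

## Appendix A: calculation of the scaling limit

We prove (18) with oscillating test functions [18].

On functions of $(\theta,X,T)$, the bulk operator is $\mathcal P=-L+\epsilon\mathcal P_1+O(\epsilon^2)$. For a scalar $\alpha(X)$,
$$\mathcal P_1(\alpha f_\theta)=\alpha\,\mathcal P_1f_\theta-\alpha_{X_i}L^{(1)}_if_\theta.$$
Both terms lie in the range of $L$, by (15) and (5). Pair with $\Phi^\dagger$ and integrate by parts, for arbitrary $\alpha$ of compact support. This gives $(\mathcal P_1^\dagger\Phi^\dagger,f_\theta)=0$. So there is a periodic solution of $L^\dagger\Phi_1^\dagger=\mathcal P_1^\dagger\Phi^\dagger$. By (5) there are also periodic $\Gamma_i$ with $L^\dagger(x_i\Phi^\dagger+\Gamma_i)=0$.

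Let $\Phi^\dagger_\epsilon=\Phi^\dagger+\epsilon\Phi_1^\dagger$, adding $\chi(\Phi_W^\dagger-\Phi^\dagger)$ in the oblique case. Let $\zeta$ be a test function of the rescaled variables, supported away from a parallel wall. Subscripts on $\zeta$ denote derivatives in those variables.

Pair $(\mathcal P+\mu)\tilde v$ with $\zeta\Phi_\epsilon^\dagger+r^{-1}\zeta_i\Gamma_i$, and pair $-\mathcal B\tilde v$ with $\zeta\Upsilon$. By (17) the sum is $o(r^d)$. Integration by parts produces the following terms.

- In the bulk, orders $1$, $\epsilon$ and $r^{-1}$ cancel by construction. Since $\epsilon r\to0$, the remaining factor of $\tilde v$ is
$$r^{-2}\big[(\bar\mu\zeta-\zeta_T)\Phi^\dagger+\zeta_{ij}E_{ij}(\theta,k)\big]+o(r^{-2}),$$
with fixed periodic functions $E_{ij}$.
- At the wall, order one cancels by Lemma 1(c). What remains is $r^{-1}\zeta_i$ times a fixed linear expression in $\tilde v$ and its derivatives of order below $2M$. This expression is either exponentially localized or supported on the wall. The other wall terms are $o(r^{-1})$.

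On each $Q_{r_0}$ we may replace $\tilde v$ and those derivatives by $\psi\Phi_\epsilon$ and its derivatives, by the local estimates. The phase equidistributes in the bulk because $k\ne0$, and along the wall because $q\ne0$. Dividing by $r^d$, we obtain
$$\iint\Psi\,(\bar\mu\zeta-\zeta_T-\tilde D_{ij}\zeta_{ij})+\iint_{\rm wall}\Psi\,(c_n\zeta_z+c_\tau\zeta_y)=0.\tag{25}$$
The constants depend only on the limiting roll and layer.

To identify them, apply the same calculation to exact solutions of the frozen problem. The secular solution (7), divided by $r^2$, gives $\Psi=\frac12(\xi\cdot X)^2+T\xi\cdot D\xi$. Hence $\tilde D=D$. The solution $W_\theta$ gives $\Psi=1$, so $c_n=-D_{nn}$. The solution (13), divided by $r$, gives $\Psi=y+g_qz$, so $c_\tau=-2D_{n\tau}-g_qD_{nn}$.

After mollification in $(y,T)$, the interior equation is an ordinary differential equation in $z$. Thus $\Psi$ is smooth up to the wall, and its derivatives obey the same growth bound. Integration by parts in (25) now gives $\Psi_z=g_q\Psi_y$.

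For $r=1/\epsilon$ we need only interior test functions. The terms of size $\epsilon/r$ and $\epsilon^2$ then add bounded smooth coefficients of orders one and zero. The function $\partial_\theta U$ has $\Psi=1$ and satisfies $\mathcal P\partial_\theta U=o(\epsilon^2)$ in the interior for positive times. So the added coefficient of order zero in the equation for $\Psi$ vanishes, as used in Sec. V.

## Appendix B: walls for the SH equation

For small $R>0$, and $|k|$ strictly between the zigzag and Eckhaus boundaries, the Bloch spectrum of the even rolls is negative except for the simple translation eigenvalue. That eigenvalue has a nondegenerate quadratic tangency [19,20]. In one dimension the same holds throughout the Eckhaus band. A bounded eigenfunction with $\operatorname{Re}\lambda\ge0$ then has its Bloch transform supported at zero, so it is periodic. This gives (H1).

**Reflecting walls.** For $\partial_nw=\partial_n\Delta w=0$, solutions of the frozen problem extend evenly across the wall. Perpendicular rolls are oblique layers with $g=0$. They satisfy (H2) by (H1), since the only linearly growing candidate, $zf_\theta$, is odd in $z$. The rolls $f(\kappa z)$ are parallel layers, and they satisfy (H2) because $f_\theta$ is odd.

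For $w=\Delta w=0$, odd reflection gives (H2) for $f(\kappa z+\pi/2)$. Theorem 1 therefore holds for these walls in any smooth annulus, for every admissible phase.

**The angle at the wall.** Consider an oblique layer for either condition above, or for a clamped or free wall. Put $\hat u=(1+\Delta)w$. Multiplying the steady equation by $w_y$ shows that the $y$ average of $\hat u_zw_y-\hat uw_{yz}$ is independent of $z$. It vanishes at the wall. At infinity it equals
$$2gq\,\big[(f_\theta,f_\theta)-|k|^2(f_{\theta\theta},f_{\theta\theta})\big]=-gq\,D_\perp\,(f_\theta,f_\theta),$$
where $D_\perp$ is the component of (6) perpendicular to $k$. Thus $D_\perp>0$ forces $g=0$. Stable SH rolls cross these walls only at a right angle, and the oblique condition is $\partial_n\Theta=0$.

**Clamped walls in one dimension.** We show that for $w=w_x=0$ and small $R=\eta^2$, (H2) holds on an open interval of wavenumbers. This is a case of the exchange of stability described in [10].

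With $a,u$ as in Sec. VI and $c=u-iu_x$, the steady equation is
$$a_x=ia-i\eta\operatorname{Re}c,\qquad c_x=ic-i\eta\big[\operatorname{Re}a-(\operatorname{Re}a)^3\big].$$
The wall condition is $a=0$. By averaging, the flow in the rotating frame over bounded intervals of $s$ converges smoothly to that of
$$4A_{ss}+A-\tfrac34|A|^2A=0.$$
The linearized flow with $\lambda=\eta^2\gamma^2$ converges too, analytically in $\gamma$. The rolls, and their one dimensional strong stable fibers, converge smoothly to those of this limit.

The limit has the layers $b_\infty e^{i\phi}\tanh\varsigma$, where $\varsigma=s/\sqrt8$. Their linearization splits into
$$\tfrac12v_1''+(1-3\tanh^2\varsigma)v_1=\gamma^2v_1,\qquad\tfrac12v_2''+\operatorname{sech}^2\!\varsigma\;v_2=\gamma^2v_2.$$
At $\gamma=0$ it has the decaying solution $v^s=\operatorname{sech}^2\varsigma$, the bounded solution $v^0=i\tanh\varsigma$, and the secular solution $v^1=i(\varsigma\tanh\varsigma-1)$. The wall values of $v^s$ and $v^1$ are independent. The implicit function theorem, applied to the wavenumber and the fiber coordinate, therefore gives layers for small $\eta$ and every $\phi$. Their wavenumber $\kappa(\phi)$ is smooth and periodic.

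The function $\kappa$ is not constant. Indeed, the conserved quantity $H$ of Sec. VI depends only on the limiting roll, while its wall value is
$$-\tfrac12u(0)^2=-\tfrac13\sin^2\phi+o(1).$$
Hence $\kappa'$ takes both signs.

By (H1), bounded eigenfunctions with $\operatorname{Re}\lambda\ge0$ and $\lambda\ne0$ decay. Since $\mathcal L$ is self-adjoint and $\mathcal L\le\eta^2$, we need only consider $0\le\gamma\le1$.

Let $\mathcal D(\gamma,\phi)$ be the determinant of the wall values of the two decaying solutions. The double Floquet exponent at $\gamma=0$ splits analytically in $\gamma$. By the gap lemma [21], $\mathcal D$ extends analytically to a neighborhood of $[0,1]$, and it converges as $\eta\to0$.

In the limit, the first equation has highest Dirichlet eigenvalue $-3/2$, so it contributes no zero. The second has the solution $e^{-\sqrt2\gamma\varsigma}(\sqrt2\gamma+\tanh\varsigma)$, which gives one simple zero at $\gamma=0$. For small $\eta$, therefore, $\mathcal D$ has exactly one zero $\gamma_*(\phi)$ near $[0,1]$. It is real and close to $0$.

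Now normalize the continuations of $v^0,v^1$ as the two modes in (9). Then $\partial_\phi W=v^0+\kappa'v^1$ modulo $v^s$, and this function satisfies the wall condition. Consequently
$$\mathcal D(0,\phi)=-\kappa'(\phi)\det(\mathcal Bv^s,\mathcal Bv^1),$$
up to a nonzero normalization. The last determinant does not vanish. So $\gamma_*$ equals $\kappa'$ times a continuous nonvanishing factor.

It follows that $\gamma_*<0$ on an open arc. There $\kappa'\ne0$ and $\mathcal D$ has no zero in $[0,1]$, which is (H2). The opposite wall follows by reflection.

Finally, $k=\Theta_X$ solves $k_T=(D(k)k_X)_X$ with $k_X=0$ at both ends. By the maximum principle, smooth compatible data with values in the resulting interval of wavenumbers remain admissible, and parabolic estimates bound all derivatives. For such data Theorem 1 holds for all time in a clamped box.

## References

[1] Y. Pomeau and P. Manneville, J. Phys. Lett. (Paris) **40**, L609 (1979).

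[2] M. C. Cross and A. C. Newell, Physica D **10**, 299 (1984).

[3] S. Sasa, *Renormalization group derivation of phase equations*, arXiv:patt-sol/9608008.

[4] I. Melbourne and G. Schneider, Math. Nachr. **263–264**, 171 (2004).

[5] A. Doelman, B. Sandstede, A. Scheel and G. Schneider, Mem. Amer. Math. Soc. **199**, no. 934 (2009).

[6] Y. Pomeau and S. Zaleski, J. Phys. (Paris) **42**, 515 (1981).

[7] M. C. Cross, P. G. Daniels, P. C. Hohenberg and E. D. Siggia, J. Fluid Mech. **127**, 155 (1983).

[8] P. G. Daniels, J. Fluid Mech. **143**, 125 (1984).

[9] M. C. Cross, Phys. Fluids **25**, 936 (1982); S. Zaleski, Y. Pomeau and A. Pumir, Phys. Rev. A **29**, 366 (1984).

[10] D. Morrissey and A. Scheel, *Characterizing the effect of boundary conditions on striped phases*, arXiv:1503.07507.

[11] A. Scheel and J. Weinburd, Phil. Trans. R. Soc. A **376**, 20170191 (2018).

[12] J. Daniels, S. Eskin, T. Fahrendholz and A. Scheel, *Selection of marginally stable patterns by boundary conditions*, arXiv:2610.15201.

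[13] W. M. Feldman and Z. Huang, *Homogenization of a vertical oscillating Neumann condition*, arXiv:2505.17298.

[14] V. A. Solonnikov, Proc. Steklov Inst. Math. **83** (1965).

[15] V. A. Kozlov, V. G. Maz'ya and J. Rossmann, *Elliptic Boundary Value Problems in Domains with Point Singularities* (AMS, 1997).

[16] M. Avellaneda and F.-H. Lin, Comm. Pure Appl. Math. **40**, 803 (1987).

[17] L. Simon, Calc. Var. Partial Differential Equations **5**, 391 (1997).

[18] F. Murat and L. Tartar, in *Topics in the Mathematical Modelling of Composite Materials* (Birkhäuser, 1997), p. 21.

[19] A. Mielke, Comm. Math. Phys. **189**, 829 (1997).

[20] H. Uecker, Comm. Partial Differential Equations **24**, 2109 (1999).

[21] R. A. Gardner and K. Zumbrun, Comm. Pure Appl. Math. **51**, 797 (1998).
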